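\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[noend]{algpseudocode}

\newcommand{\Pal}{\mathrm{Pal}}
\newcommand{\PP}{\mathrm{Pal}_{>1}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\solve}{\mathsf{solve}}

\begin{document}
\sloppy

\title{$\Pal^k$ and Palstars Are Linear Recognizable Online by Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\Pal$ be the language of nonempty palindromes. We prove that for every fixed $k$ a multitape Turing machine recognizes $\Pal^k$ online in linear time. The same holds for palstars, the concatenations of palindromes of length at least two. The known linear algorithms for these languages use random access and $\Theta(\log n)$-bit words; in their model we get $O(n/\log n)$ time on packed strings. We also show that, over eight letters, no Turing machine recognizes palstars or $\Pal^k$, $k\ge5$, in real time, and that the general palindromic engine of Kosolobov, Rubinchik, and Shur needs $\Omega(n\log\log n)$ Turing machine steps.

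\noindent\textbf{Keywords:} palindrome, palstar, factorization, online algorithms, Turing machine, real time, lower bounds
\end{abstract}

\section{Introduction}

Palindromes have long served as a test for models of computation. A string $w$ is a \emph{palindrome} if it coincides with its reversal $\rev{w}$. We fix a finite alphabet and write $\Pal$ for the set of nonempty palindromes and $\PP$ for the set of palindromes of length at least two. The strings of $\PP^*$ are called \emph{palstars}.

By a \emph{Turing machine} we mean a deterministic multitape machine. It works \emph{online} if it prints the answer for each prefix of the input before reading the next letter. It works \emph{in time $f(n)$} if the answer for the $n$th prefix appears within $f(n)$ steps. The number of steps between two consecutive answers is the \emph{delay}, and bounded delay is called \emph{real time}.

Slisenko~\cite{Slisenko} and Galil~\cite{Galil} showed that a Turing machine recognizes $\Pal$ in real time. Galil and Seiferas~\cite{GS} gave an online linear-time Turing machine for $\PP^2$. For the harder languages, linear time was achieved on random access machines (RAMs). This was done in~\cite{GS} for palstars and for $\Pal^k$ with $k\le4$. Kosolobov, Rubinchik, and Shur~\cite{KRS} recognized $\Pal^k$ online in $O(kn)$ time for all $k$. Later the least number of palindromic factors was computed in $O(n)$ time~\cite{BKRS}, and the bound for $\Pal^k$ was improved to $O(n)$ uniformly in $k$~\cite{RS}.

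The last three algorithms start from an $O(n\log n)$ computation and pack $\Theta(\log n)$ of its steps into one operation on machine words. It is asked in~\cite{KRS} whether multiplication and modulo operations can be avoided. Behind this lies a more basic question: is $\Pal^k$ linear in itself, or only because a RAM handles $\log n$ bits at unit cost? We show that neither machine words nor random access are needed.

\begin{theorem}\label{th:palk}
For every fixed $k$, a Turing machine recognizes $\Pal^k$ online in $O(n)$ time.
\end{theorem}

\begin{theorem}\label{th:star}
If a Turing machine recognizes a language $L$ online in time $f(n)$, then a Turing machine recognizes $L\cdot\PP^*$ online in time $f(n)+O(n)$. In particular, palstars are recognizable online in linear time.
\end{theorem}

As far as we know, Theorem~\ref{th:palk} is new for every $k\ge3$. Our bound on its constant is doubly exponential in $k$, so it does not replace~\cite{RS} when $k$ is a part of the input. For fixed $k$ and a fixed alphabet, however, the two theorems also improve the best RAM bounds.

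\begin{corollary}\label{cor:packed}
On a RAM with $\Theta(\log n)$-bit words, membership in $\PP^*$, and in $\Pal^k$ for fixed $k$, is decidable in $O(n/\log n)$ time for a string packed into $O(n/\log n)$ words.
\end{corollary}

Neither theorem can be strengthened to real time, in contrast with the case of one palindrome.

\begin{theorem}\label{th:delay}
Over an alphabet of at least eight letters, every online Turing machine for $\PP^*$, or for $\Pal^k$ with fixed $k\ge5$, has delay $\Omega(\log n)$ on some input of length at most $n$.
\end{theorem}

The algorithm of~\cite{KRS} is a chain of $k$ \emph{palindromic engines}. An engine reads a bit $x_0$ and then the pairs $(w[j],x_j)$ for $j=1,2,\ldots$. After the $j$th pair it prints
\[
y_j=\bigvee\{x_i : 0\le i<j,\ w[i{+}1..j]\in\Pal\}.
\]
On a RAM this takes linear time for arbitrary bits $x_i$. That statement does not carry over to Turing machines.

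\begin{theorem}\label{th:engine}
Every Turing machine implementing the palindromic engine needs $\Omega(n\log\log n)$ time in the worst case, even over the binary alphabet.
\end{theorem}

Thus we have to use the structure of the set of prefixes lying in $\Pal^k$. This set is sparse in power-free strings~\cite{FPZ}, and Bathie, Ellert, and Starikovskaya~\cite{BES} showed that in general it is a union of $O(\log^k n)$ multidimensional progressions. We prove a bound in the same spirit that depends on the resolution: at scale $s$, the complexity of the set is polynomial in $\log(n/s)$. This is what makes the work at all scales sum to $O(n)$.

Section~\ref{sec:basic} collects facts on palindromes and runs. In Sect.~\ref{sec:engine} we build an engine that skips predictable parts of its input, and in Sect.~\ref{sec:linear} we prove that it is linear on $\Pal^k$. Palstars are treated by a different method in Sect.~\ref{sec:star}. The lower bounds are proved in Sect.~\ref{sec:lower}.

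\section{Basic Properties of Palindromes and Runs}\label{sec:basic}

The \emph{points} of a string $w$ are the integers $0,\ldots,|w|$. The \emph{segment} $[i,j]$ has length $j-i$ and \emph{center} $(i+j)/2$, and it carries the substring $w[i{+}1..j]$. We apply the terms ``palindrome'' and ``period'' to segments through their substrings.

A segment is \emph{periodic} if its length is at least $12$ times its minimal period. A \emph{run} is a periodic segment that cannot be extended in either direction with the same minimal period, which we call the period of the run. A periodic segment extends to a unique run with its minimal period. We call it \emph{its run}. The following facts are standard.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] A segment of length at least $2q$ in a run of period $q$ has minimal period $q$. Distinct runs with periods $p$ and $q$ overlap by less than $p+q$.
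\item[(b)] A number $p\le|u|$ is a period of a palindrome $u$ iff the suffix of $u$ of length $|u|-p$ is a palindrome or is empty.
\item[(c)] Let a segment $\rho$ of minimal period $q$ contain a palindrome $[i,j]$ of length at least $q$. Then every nonempty segment $[i',j']\subseteq\rho$ with $i'+j'\equiv i+j\pmod q$ is a palindrome, and every palindrome of length at least $q$ in $\rho$ satisfies this congruence. If $\rho$ is a run and some palindrome concentric with $[i,j]$ is not contained in $\rho$, then its center is the center of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Fine--Wilf theorem~\cite{FW}: a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. Part (b) holds because a suffix of a palindrome is also its prefix exactly when this suffix is a palindrome.

For (c), extend $\rho$ to a two-sided infinite $q$-periodic string. Since $[i,j]$ covers all residues modulo $q$, the reflection in its center is a symmetry of this string. Composing it with a shift by a multiple of $q$ gives another reflection. Conversely, two reflections compose to a shift, which must be a multiple of $q$. Finally, suppose that the center of $[i,j]$ is strictly closer to one end of the run. Then the letter that breaks the period at this end is reflected into $\rho$, onto a different letter. \qed
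\end{proof}

The \emph{type} of a palindrome is its run if the palindrome is periodic, and its center otherwise.

\begin{lemma}\label{lem:types}
The palindromes with lengths in $[T,2T)$ that meet a fixed segment of length at most $T$ have $O(1)$ types.
\end{lemma}

\begin{proof}
They all lie in a segment of length $5T$, so we may assume $T\ge100$. Call a run \emph{big} if its period is at most $T/6$ and it covers at least $T/2$ letters of this segment. Two big runs overlap by less than $T/3$, so there are $O(1)$ of them. The run of each periodic palindrome under consideration is big.

Let two of our palindromes have centers at distance $d$, where $0<d\le T/30$. Their intersection has length at least $T-d$. Composing the two reflections shows that it has period $2d$. So it lies in a big run of period at most $T/15$. By Lemma~\ref{lem:basic}(c), each of the two palindromes either lies in this run, and then is periodic, or is concentric with the run. Hence, with $O(1)$ exceptions, the centers of the nonperiodic palindromes are more than $T/30$ apart. \qed
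\end{proof}

A Turing machine can mark in linear time all occurrences of one string in another~\cite{FP}, and all prefix-palindromes or suffix-palindromes of a string~\cite{Galil}. Hence it finds in linear time the minimal period of a palindrome. It also finds the minimal period of an arbitrary string $u$, provided that this period is at most $|u|/2$: take the second occurrence of the first $\lceil|u|/2\rceil$ letters and check its shift. We allow several heads on a tape, which costs only a constant factor~\cite{FMR}.

\section{Lazy Palindromic Engine}\label{sec:engine}

In this section the input has a known length $N$, which is a power of two. A point $i$ is a \emph{mark} if $x_i=1$, and a palindrome $[i,j]$ is \emph{marked} if $i$ is a mark. Put $z_j=(w[j],x_j)$. We pad the input on the left: $w[j]$ is a new letter for $j\le0$, and $x_j=0$ for $j<0$.

We use the dyadic recursion of Fischer and Stockmeyer~\cite{FS}, and prune it with the help of predictions, an idea that goes back to~\cite{Galil,KRS}. A \emph{block} of depth $m$ is an integer range $I=(a,a+S]\subseteq(0,N]$, where $S=N/2^m$ and $S$ divides $a$. Its two halves are its \emph{children}. Its \emph{window} is $(a-12S,a+S]$, and its \emph{past} is $(a-12S,a]$. The window of a block contains the windows of its children.

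Long palindromes are passed down the recursion in the following form. A \emph{forecast} of size $S$ consists of strings $u,u'$ and bit arrays $v,v',g$, all of length $S$, with $g$ indexed from $0$. We require $u'[1]\ne u[e{+}1]$ whenever $g[e]=1$. The forecast \emph{accepts} the following strings of length at most $S$, where $t\ge1$:
\[
u[1..t]\ \text{ if } v[t]=1;\qquad u[1..e]\,u'[1..t]\ \text{ if } g[e]=v'[t]=1.
\]
When used in a block $(a,a+S]$, it \emph{fires} at $j$ if it accepts $w[a{+}1..j]$.

\begin{lemma}\label{lem:forecast}
From the past of a block $I=(a,a+S]$ one can build, in $O(S)$ time, $O(1)$ forecasts of size $S$ with the following properties for all $j\in I$. If a marked palindrome with length in $(4S,8S]$ ends at $j$, then one of them fires at $j$. If one of them fires at $j$, then a marked palindrome of length at most $10S$ ends at $j$.
\end{lemma}

\begin{proof}
Call a point $h$ a \emph{candidate} if $[h,a]$ is a palindrome with length in $(2S,8S]$. All candidates can be marked in $O(S)$ time. A palindrome with length in $(4S,8S]$ that ends at $a+t\in I$ equals $[h-t,a+t]$ for a candidate $h$. A single candidate is served by the forecast with $u[t]=w[h{-}t{+}1]$, $v[t]=x_{h-t}$, and $g=0$.

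Let $p$ be the minimal period of $[a-2S,a]$. If $p\le S$, let $b\ge a-9S$ be the least point such that $[b,a]$ has period $p$. Otherwise put $b=a$. If two candidates are at distance $d\le S$, then the longer palindrome has period $d$. So $p\le S$, and by the Fine--Wilf theorem this palindrome has period $p$. Therefore the candidates smaller than $b$ are more than $S$ apart, and we give each of them its own forecast.

The remaining candidates, if any, are congruent modulo $p$ by Lemma~\ref{lem:basic}(c). Let $h$ be the largest of them. We serve them all by one forecast. Its string $u$ is the $p$-periodic continuation of $[b,a]$, and
\begin{gather*}
v[t]=\bigvee\{x_i: b\le i\le h-t,\ i\equiv h-t \!\!\pmod p\},\\
u'[t]=w[b{-}t{+}1],\qquad v'[t]=x_{b-t},\qquad g[e]=1\iff b+e\text{ is a candidate}.
\end{gather*}
By Lemma~\ref{lem:basic}(c), the pair $u,v$ accounts for the extensions that start at or after $b$, and each string it accepts ends a marked palindrome inside $[b,a+S]$. The extension of a candidate $b+e$ passes over $b$ exactly when the text continues with $u[1..e]$ and then with a prefix of $u'$. If $g[e]=1$, then $b>a-9S$, so $w[b]$ breaks the period and $u'[1]\neq u[e{+}1]$.

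To obtain $v$, compute $X_i=x_i\vee X_{i-p}$ from $b$ to $h$ in one pass, with $X_i=0$ for $i<b$, and read the result backwards. \qed
\end{proof}

A forecast for $I$ is turned into one for the left child by truncation. When the left child has been read, the forecast is turned into one for the right child in $O(S)$ time. Indeed, either the text still follows $u$, or it follows $u'$ from a uniquely determined place, or the forecast can no longer fire.

One can evaluate $r$ forecasts online over $I$ in $O((r+1)^3S)$ time. For this, interleave their current strings and bit arrays on one tape, so that a letter costs $O(r+1)$ steps. On a mismatch, the forecast concerned switches to $u'$ or is dropped, and the tape is rebuilt in $O(r^2S)$ time. This happens at most $2r$ times.

A bit array $Y$ on a block of size $S$ is \emph{valid} if $Y_j=1$ whenever a marked palindrome of length at most $8S$ ends at $j$, and $Y_j=1$ only if a marked palindrome of length at most $10S$ ends at $j$.

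The function $\solve(I,F)$ prints $y_j$ online for $j\in I$ and returns a valid array on $I$. Its argument $F$ is a list of forecasts. We require that $F$ fires at every $j\in I$ where a marked palindrome longer than $8S$ ends, and that it fires only where $y_j=1$. A right child also receives the array returned by its sibling. The engine is the call $\solve((0,N],\emptyset)$.

\begin{algorithmic}[1]
\Function{$\solve$}{$I=(a,a+S],\ F$}
\If{the past of $I$ has no marks}
  \State guess that $x_j=0$ for all $j\in I$, and put $Y_j\gets0$
\ElsIf{$I$ is a right child and $z$ has minimal period $q\le S$ on its past}
  \State guess that $z_j=z_{j-q}$ for all $j\in I$, and put $Y_j\gets Y_{j-q}$
\EndIf
\If{a guess was made}
  \State while the input agrees with it, print $Y_j\vee[F\text{ fires at }j]$
  \State \textbf{if} the input agreed on all of $I$ \textbf{then return} $Y$
\EndIf
\State go back to the beginning of $I$ \Comment{the block is \emph{expanded}}
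\State \textbf{if} $S=1$ \textbf{then} compute $Y$ directly, print as above, and \textbf{return} $Y$
\State build the list $G$ of Lemma~\ref{lem:forecast}
\State call $\solve$ on the left and then on the right child, with $F\cup G$
\State \Return the concatenation of their arrays, with ones added where $G$ fires
\EndFunction
\end{algorithmic}

The input is stored on a tape. After going back, the machine rereads stored letters and does not print an answer twice. It reads a new letter only when all stored letters have been answered.

\begin{proposition}\label{prop:engine}
The engine is correct and works in time
\[
O\Bigl(N+N\sum_{m\ge0}(m+2)^3\,2^{-m}E_m\Bigr),
\]
where $E_m$ is the number of expanded blocks of depth $m$. The window of every expanded block contains a mark. If an expanded block of size $S$ is a right child, then $z$ has no period $q\le S$ on its window.
\end{proposition}

\begin{proof}
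While the first guess holds, no marked palindrome of length at most $8S$ ends at $j$. While the second guess holds, the shift by $q$ matches the marked palindromes of length at most $10S$ ending at $j$ with those ending at $j-q$. Here $j-q$ belongs to $I$ or to its sibling. So in both cases $Y_j$ is valid and the printed bit is $y_j$. For an expanded block, Lemma~\ref{lem:forecast} shows that $F\cup G$ meets the requirement for the children and that the returned array is valid.

A call of depth $m$ has $O(m+1)$ forecasts and keeps its data in a stack frame of size $O((m+1)S)$. It inspects the input only inside its window. So it takes $O((m+1)^3S)$ steps apart from recursive calls. There are at most $2E_{m-1}$ calls of depth $m\ge1$, and the time bound follows.

If the window has no marks, the first guess succeeds. If it has a mark and $z$ has a period $q'\le S$ on it, then the past also has a mark, so a right child makes the second guess. By the Fine--Wilf theorem $q$ divides $q'$, and this guess succeeds. \qed
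\end{proof}

\section{Linear Algorithm for $\Pal^k$}\label{sec:linear}

Let $A_\ell=\{j: w[1..j]\in\Pal^\ell\}$, so that $A_0=\{0\}$. We shall show that $E_m$ is bounded by a polynomial in $m$, independent of $w$ and $N$, when the set of marks is $A_\ell$. The difficulty is that $A_\ell$ can be dense inside runs, and runs can be deeply nested.

Fix $w$ of length $N$ and a depth $m$. Put $s=N/2^m$ and $\mu=m+2$. Runs are taken in $w$ without the padding. By Lemma~\ref{lem:types},
\begin{equation}\label{eq:types}
\text{the palindromes of length${}\ge s$ meeting a segment of length $s$ have $O(\mu)$ types.}
\end{equation}

For a set $U$ of points, let $|U|_t$ be the least number of intervals of length $t$ that cover $U$. The \emph{grain} of a run $\rho$ with period $q$ is $\gamma(\rho)=\max\{q,s\}$. A point $i\in A\cap\rho$ is a \emph{break} of a set $A$ in $\rho$ if $i-q$ or $i+q$ does not belong to $A\cap\rho$. For $B,\beta\ge1$ we say that
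\begin{itemize}
\item $U$ is \emph{$B$-thin} if $|U\cap\rho|_{\gamma(\rho)}\le B$ for every run $\rho$;
\item $A$ is \emph{$\beta$-regular} if, for every run $\rho$, the breaks of $A$ in $\rho$ are covered by $\beta$ intervals of length $\gamma(\rho)$.
\end{itemize}
We prove that $A_\ell$ is regular, that its thin subsets are small, and that the engine visits only a thin subset of it. The first lemma deals with the palindromes that leave a run.

\begin{lemma}\label{lem:cross}
Let $t$ be an end of a run $\rho$ with period $q$. Consider a family of palindromes, each having an \emph{inner} end in $\rho$ at distance at least $12\gamma(\rho)$ from $t$ and an \emph{outer} end outside $\rho$, beyond $t$. Suppose that for every run $\sigma$ the outer ends of the members of type $\sigma$ are covered by $B\ge1$ intervals of length $\gamma(\sigma)$. Then the family has $O(\mu B)$ distinct centers. The outer ends of the members with a given center $c$ lie in one run $\rho_c$ of period $q$.
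\end{lemma}

\begin{proof}
All members contain $t$, so by \eqref{eq:types} they have $O(\mu)$ types. Let one of these types be a run $\sigma$ of period $p$. Then $\sigma\ne\rho$, and the distance $d$ from $t$ to an inner end satisfies $12\gamma(\rho)\le d<p+q$. Hence $p>11\gamma(\rho)$, $\gamma(\sigma)=p$, and $d<2p$. So for the members of type $\sigma$, the sum of the two ends lies in one of $B$ intervals of length $3p$. By Lemma~\ref{lem:basic}(c) this sum is fixed modulo $p$. Thus these members have at most $4B$ centers.

Now fix $c$. For a member with center $c$, the segment between $2c-t$ and the outer end is the mirror image of a part of $\rho$, and so has minimal period $q$. All these segments contain the image of the $12q$ letters of $\rho$ next to $t$. So they have the same run. \qed
\end{proof}

For a set $A$, let $A'$ be the set of right ends of the nonempty palindromes that start in $A$. Thus $A_{\ell+1}=A_\ell'$. The \emph{witness} of $j\in A'$ is the longest palindrome $[i(j),j]$ with $i(j)\in A$. Note that
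\begin{equation}\label{eq:witness}
\text{if the witness of $j$ is periodic, then $i(j)$ is a break of $A$ in its run,}
\end{equation}
since otherwise Lemma~\ref{lem:basic}(c) lets us move $i(j)$ one period to the left.

\begin{lemma}\label{lem:regular}
If $A$ is $\beta$-regular, then $A'$ is $O(\mu\beta^2)$-regular.
\end{lemma}

\begin{proof}
Let $\rho=[b,e]$ be a run with period $q$ and grain $\gamma$. We cover the breaks $j$ of $A'$ in $\rho$ by intervals of length $\gamma$. Those within $12\gamma$ of $b$ or $e$ need $O(1)$ intervals. Let $j$ be any other break, and put $i=i(j)$.

Suppose that $i\ge b$. If $j-i>q$, then $[i,j-q]$ and $[i,j+q]$ are palindromes, so $j$ is not a break. Thus $j-i\le q$. Both shifts of $[i,j]$ by $q$ are palindromes, so $i$ is a break of $A$ in $\rho$. Such points $j$ need $O(\beta)$ intervals.

Suppose that $i<b$. By \eqref{eq:witness} and Lemma~\ref{lem:cross}, these witnesses have $O(\mu\beta)$ centers. Fix a center $c$. One interval covers the points $j$ within $q$ of the right end of the longest palindrome centered at $c$. For every other $j$, both $[i-q,j+q]$ and $[i+q,j-q]$ are palindromes. Since $j$ is a break, $i$ is a break of $A$ in $\rho_c$. The run $\rho_c$ has grain $\gamma$, so these points $j=2c-i$ need at most $\beta$ intervals. \qed
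\end{proof}

\begin{lemma}\label{lem:thin}
Let $A$ be $\beta$-regular, let $U\subseteq A'$ be $B$-thin, and let $V=\{i(j):j\in U\}$. Then $V$ is $O(\beta+\mu B^2)$-thin and $|U|_s=O(\mu B\,|V|_s)$.
\end{lemma}

\begin{proof}
Let $\rho=[b,e]$ be a run with period $q$ and grain $\gamma$. We cover the points $i=i(j)\in\rho$, $j\in U$, by intervals of length $\gamma$. At the cost of $O(1)$ intervals, assume $e-i\ge12\gamma$. If $j\le e$ and $j-i<12q$, then $i$ is within $12\gamma$ of $U\cap\rho$, and such points need $O(B)$ intervals. If $j\le e$ and $j-i\ge12q$, then $i$ is a break by \eqref{eq:witness}, and such points need $\beta$ intervals. If $j>e$, then Lemma~\ref{lem:cross} applies because $U$ is thin, and gives $O(\mu B)$ centers. For a center $c$, the points $i$ lie in the mirror image of $U\cap\rho_c$, which needs $B$ intervals. This proves the first claim.

For the second claim, fix an interval $J$ of length $s$. We cover the points $j\in U$ with $i(j)\in J$ by $O(\mu B)$ intervals of length $s$. The witnesses shorter than $s$ need two intervals. The others have $O(\mu)$ types by \eqref{eq:types}. If the type is a center $c$, then $j\in 2c-J$. Let the type be a run $\sigma$ with period $p$. If $p\le s$, then $B$ intervals cover $U\cap\sigma$. If $p>s$, then $U\cap\sigma$ is covered by $B$ intervals of length $p$. Moreover, $i(j)+j$ has a fixed residue $\kappa$ modulo $p$, so $j\in\kappa-J+p\mathbb{Z}$. Each interval of length $p$ meets at most three of these translates of $-J$. \qed
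\end{proof}

The set $A_0$ is $1$-regular and has one point. Induction on $\ell$ with Lemmas~\ref{lem:regular} and~\ref{lem:thin} gives a constant $d=d(\ell)$ such that
\begin{equation}\label{eq:poly}
A_\ell\text{ is $\mu^d$-regular, and $|U|_s\le(\mu B)^d$ for every $B$-thin set $U\subseteq A_\ell$.}
\end{equation}
The constant factors are absorbed here because $\mu\ge2$.

\begin{proposition}\label{prop:count}
If the set of marks is $A_\ell$, then $E_m\le(m+2)^{d'}$, where $d'$ depends only on $\ell$.
\end{proposition}

\begin{proof}
Choose a mark in the window of each expanded block of depth $m$, and let $U$ be the set of chosen marks. An interval of length $s$ meets $O(1)$ such windows, so $E_m=O(|U|_s)$. Put $\beta=\mu^d$. By \eqref{eq:poly} it suffices to show that $U$ is $O(\mu\beta)$-thin.

Let $\rho$ be a run with period $q$ and grain $\gamma$. Call the two ends of $\rho$ and the breaks of $A_\ell$ in $\rho$ \emph{special}. They are covered by $\beta+2$ intervals of length $\gamma$.

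Let $j\in U\cap\rho$ be chosen for a block $I$. We count a block among its own ancestors. Let $I_0$ be the ancestor of $I$ with size in $[\gamma,2\gamma)$, and let $I_1$ be the nearest ancestor of $I_0$ that is a right child or the root. The blocks $I_0$ and $I_1$ have the same left end $a$, and both their windows contain $j$. In particular, $|j-a|<24\gamma$.

If $I_1$ is a right child, then its window contains a special point. Otherwise the window would lie in $\rho$ and $z$ would have period $q\le|I_1|$ on it. This contradicts Proposition~\ref{prop:engine}, because $I_1$ is expanded. There are at most $m+1$ block sizes not smaller than $\gamma$, and an interval of length $\gamma$ meets $O(1)$ windows of each such size. So there are $O(\mu\beta)$ possible values of $a$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:palk}]
Run $k$ engines on separate tapes. The first has the marks $A_0$, and the output of each engine gives the marks of the next. The last one recognizes $\Pal^k$ online. Since $\sum_m(m+2)^{d'+3}2^{-m}$ converges, Propositions~\ref{prop:engine} and~\ref{prop:count} bound the time of each engine by $O(N)$.

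When the length is unknown, start with $N=1$. Whenever the input exceeds $N$, double $N$ and restart on the stored input without repeating answers. An unfinished stage costs no more than it would on any continuation of the input. So the total time is $O(n)$. \qed
\end{proof}

\section{Linear Algorithm for Palstars}\label{sec:star}

The prefixes that are palstars can be dense even in a string without runs, so the lazy engine does not help here. Instead we reduce the problem to shortest palindromes and show that two stacks can carry bits along all of them.

\subsubsection{5.1. Primes and atoms}
A \emph{prime} is a string of $\PP$ with no proper prefix in $\PP$, or equivalently with no such proper suffix. At most one prime starts at a given point, and at most one ends there. The shortest palindrome from $\PP$ that starts or ends at a given point is a prime.

An \emph{atom} is a string of one of three kinds: a prime $X$; a string $XaX$, where $X$ is a prime and $a$ is a letter; or two copies of a prime $X$ overlapping in one letter. All atoms lie in $\PP$. The first claim below is the cancellation lemma of~\cite{GS}.

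\begin{lemma}\label{lem:atoms}
Every palstar is a concatenation of atoms. A prime with period $p$ has length at most $p+1$, so an atom with period $p$ has length at most $2p+3$.
\end{lemma}

\begin{proof}
Let $u\in\PP$, and let $X$ be its prime prefix, which is also its suffix. If $|X|<|u|\le2|X|-2$, then the two copies of $X$ overlap in a shorter prefix from $\PP$, which is impossible. If $|u|=|X|$ or $|u|=2|X|\pm1$, then $u$ is an atom. Otherwise $u=Xu'X$, where $u'$ is empty or lies in $\PP$, and we use induction. The second claim follows from Lemma~\ref{lem:basic}(b). \qed
\end{proof}

In this section $x_j=1$ iff $w[1..j]\in L\cdot\PP^*$. Put $\bar x_j=x_i$ if $[i,j]$ is a prime, and $\bar x_j=0$ if no prime ends at $j$. Let the \emph{flags} $\varphi^+(c)$ and $\varphi^-(c)$ tell whether $c$ is the center of an atom of the second and of the third kind, respectively. Define
\[
h_i=x_i\vee\bigl(\varphi^+(i-\tfrac12)\wedge\bar x_{i-1}\bigr)\vee\bigl(\varphi^-(i+\tfrac12)\wedge\bar x_{i+1}\bigr).
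\]
If $[i,j]$ is a prime, then the three terms correspond to the three possible atoms ending at $j$. So by Lemma~\ref{lem:atoms},
\begin{equation}\label{eq:rec}
x_j=[\,w[1..j]\in L\,]\vee h_i ,
\end{equation}
where the last term is omitted if no prime ends at $j$. The flags used in \eqref{eq:rec} depend only on $w[1..j]$, since the only prime starting at $i$ ends at $j$.

Call the pair $(x_i,h_i)$ the \emph{token} of $i$. Our task is to deliver this token at time $j$.

\subsubsection{5.2. Delivery by two stacks}
For a multiple $c$ of $\frac12$, let $n_c$ be the number of primes centered at $c$. The \emph{record} of $c$ consists of $n_c$ in unary and the two flags. The \emph{code} of a string is the sequence of its records. Distinct primes have distinct right ends. So in a string of length $e$, the records of the centers larger than $l$ have total size $O(e-l+1)$.

Given the code and a starting place $l$, the following procedure uses a \emph{waiting} stack $W$ and a \emph{delivery} stack $D$, both initially empty. The token of $i$ is pushed at time $i+2$, when $\bar x_{i+1}$ is already known.

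\begin{algorithmic}[1]
\For{each time $j>l$}
  \For{$c=j-\frac32$ and then $c=j-1$, provided that $c>l$}
    \State \textbf{if} $c-1$ is an integer and $c-1\ge l$ \textbf{then} push its token on $W$
    \State move the top $n_c$ tokens of $W$ onto $D$, keeping their order
    \Statex \hspace{4.5em}(use blank tokens if $W$ runs out)
  \EndFor
  \State \textbf{if} $D$ is not empty \textbf{then} pop a token from $D$
\EndFor
\end{algorithmic}

\begin{lemma}\label{lem:stacks}
A token is popped at time $j$ iff some prime $[i,j]$ has a center $c>l$. This token was moved by $c$, and if $i\ge l$, then it is the token of $i$.
\end{lemma}

\begin{proof}
First let $l=0$. If $[i,j]$ is a prime with center $c$ and $i<i'\le c-1$, then $[i',2c-i']$ lies in $\PP$. So a prime with center at most $c$ starts at $i'$. Therefore the left ends of the primes centered at $c$ are the $n_c$ largest points not exceeding $c-1$ that are not left ends of primes with smaller centers. By induction on $c$, exactly their tokens are moved by $c$, with the token of the shortest prime on top.

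By induction on $j$, just before the pop at time $j$ the stack $D$ holds the tokens of the primes with center at most $j-1$ and right end at least $j$. If $D$ is empty, no prime ends at $j$. Otherwise let $c$ be the center of the top token. It is the largest center represented in $D$, and $[2c-j,j]$ lies in $\PP$. So some prime ends at $j$, and its center is at least $c$. The token of this prime is in $D$, so its center is $c$. It is the shortest remaining prime with this center, so its token is on top.

For general $l$, the omitted centers take only tokens of points smaller than $l$. The omitted tokens lie at the bottom of $W$, and the tokens moved by the omitted centers lie at the bottom of $D$. So their removal does not affect the other tokens. \qed
\end{proof}

\begin{example}
The primes of $abaaba$ are $[0,3]$, $[2,4]$, $[1,5]$, and $[3,6]$. So $n_{1.5}=1$, $n_3=2$, and $n_{4.5}=1$. The token of $0$ is moved and popped at time $3$. At time $4$ the center $3$ moves the tokens of $2$ and $1$, which are popped at times $4$ and $5$. The token of $3$ is moved and popped at time $6$.
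\end{example}

\subsubsection{5.3. Updating the code}
We obtain new records by reflection, as Manacher~\cite{Manacher} does for radii.

\begin{lemma}\label{lem:update}
Let $v$ be a string of length $e'$ whose longest suffix-palindrome $[l,e']$ has center $C$. Let $C-\frac12\le e<e'$, and suppose that every atom of $v$ with center smaller than $C$ ends at or before $e$. Then the code of $v[1..e]$ can be turned into the code of $v$ in $O(e'-l)$ time, working at the right ends of the code and of $v$.
\end{lemma}

\begin{proof}
The records of the centers smaller than $C$ do not change. Consider the palindrome $v'=v\,\rev{v[1..l]}$, which has center $C$. No palindrome of $v'$ with a smaller center reaches $e'$, by the choice of $l$. So these centers have the same records in $v'$ as in $v$. Reversing the records of the centers in $(l,C)$ therefore gives the records in $v'$ of the centers in $(C,e')$.

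Run the stack procedure on these records with starting place $C$ and blank tokens, up to time $e'$. By Lemma~\ref{lem:stacks}, for $c>C$ the value of $n_c$ in $v$ is the number of tokens of $c$ that get popped. At each time $j$ with $C+1\le j\le e'$, a prime with center at least $C$ ends. So $n_C$ is the number of such times without a pop. To extract these numbers, write the pushes on $D$ and the pops from $D$ as brackets. One right-to-left scan with a unary counter finds the unmatched brackets.

It remains to find the flags. If $c>C$ is not the center of a suffix-palindrome of $v$, then the longest palindrome centered at $c$ lies strictly inside $[l,e']$. So $c$ has the flags of $2C-c$.

Let $c$ be the center of a suffix-palindrome $\pi$ with minimal period $p$. If $|\pi|$ is even, both flags are zero. Otherwise $\varphi^\pm(c)=1$ iff the segment $[c\pm\frac12,e']$ has a prefix in $\PP$. By Lemma~\ref{lem:atoms}, it suffices to inspect its first $p+1$ letters, which takes $O(p)$ time. By Lemma~\ref{lem:basic}(b), $p$ is the difference between $|\pi|$ and the length of the next shorter suffix-palindrome, possibly empty. So these periods are known once the suffix-palindromes are marked, and they sum to at most $e'-l$. \qed
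\end{proof}

\subsubsection{5.4. Phases and the time bound}
The machine stores the text, the bits $x_j$ and $\bar x_j$, and the code, and it works in phases. Suppose that these data are known for $w[1..e]$ and that the letter with number $b=e+1$ has just been read.

The phase begins by finding the longest suffix-palindrome $\pi$ of $w[1..b]$. Let $\pi$ have length $\lambda$, center $c_0$, and minimal period $p$. The phase then predicts the text:
\begin{itemize}
\item if $\pi$ is not periodic, the next $\min\{\lambda,b-\lambda\}$ letters extend $\pi$ about its center;
\item if $\pi$ is periodic, the next $\lfloor\lambda/2\rfloor$ letters continue its period $p$.
\end{itemize}
The next phase begins at the first letter that contradicts the prediction or lies beyond it.

\begin{lemma}\label{lem:phase}
Let $v$ consist of $w[1..b]$ and a prefix of the prediction. Then every palindrome of $v$ ending after $e$ starts at or after $b-2\lambda$, and Lemma~\ref{lem:update} applies to $v$ and $e$.
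\end{lemma}

\begin{proof}
A palindrome ending after $e$ has center at least $c_0=b-\lambda/2$, since otherwise its central part ending at $b$ would be longer than $\pi$. It ends at or before $b+\lambda$, which gives the first claim. If $\pi$ is not periodic, then $C=c_0$, and the second claim also follows.

Let $\pi$ be periodic. By Lemma~\ref{lem:basic}(c), $v$ has a suffix-palindrome starting before $b-\lambda+p$. So $C<b-\lambda/4+p/2<e$. Suppose that an atom with center $c<C$ ends after $e$. Then $c\ge c_0$, so the part of this atom to the right of $2c-b$ has period $p$. By symmetry, so does its part to the left of $b$. These parts overlap by $2(b-c)>\lambda/2-p\ge5p$. Thus the atom has period $p$ and length greater than $5p\ge 2p+3$, contrary to Lemma~\ref{lem:atoms}. \qed
\end{proof}

Working on a copy of the last records, the phase computes the code of the whole predicted text. It starts the stack procedure at $\max\{0,b-2\lambda\}$ and replays the times up to $e$ from the stored bits. Then it continues online, computing $\bar x_j$ and $x_j$ by \eqref{eq:rec}. This is correct by Lemmas~\ref{lem:stacks} and~\ref{lem:phase}. When the phase ends, a second application of Lemma~\ref{lem:update} updates the stored code for the letters that belonged to the phase.

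All this takes $O(\lambda)$ time. The palindrome $\pi$ of the next phase has length at most $3\lambda+2$, so it is also found in $O(\lambda)$ time. The machine for $L$ runs in parallel on its own tapes. Theorem~\ref{th:star} now follows from the next lemma.

\begin{lemma}
The sum of $\lambda$ over the phases that begin within the first $n$ letters is $O(n)$.
\end{lemma}

\begin{proof}
The last phase has $\lambda\le n$. For any other phase, let $b',c_0',\lambda',\pi'$ refer to the next one, and put $\Delta=(b'-b)+(c_0'-c_0)$. Both summands are nonnegative, and the values $\Delta$ sum to at most $2n$. Call the phase \emph{slow} if $\Delta<\lambda/100$. The phases that are not slow contribute $O(n)$. For a slow phase we have $|\lambda'-\lambda|<\lambda/50$. So it suffices to prove that two slow phases cannot be consecutive.

Suppose that a phase is slow and $\pi$ is not periodic. The phase ended early, so the palindrome centered at $c_0$ does not reach $b'$, and $c_0'>c_0$. The central part of $\pi'$ ending at $b$ is a proper suffix-palindrome of $\pi$. Then $\pi$ has period $2(c_0'-c_0)<\lambda/50$, a contradiction.

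So in a slow phase $\pi$ is periodic, and the letter $w[b']$ breaks its period. The palindromes $\pi$ and $\pi'$ overlap by at least $0.98\lambda$. If $\pi'$ were periodic, then by Lemma~\ref{lem:basic}(a) they would have the same run, which is impossible. Hence the next phase is not slow. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:packed}]
Apply the simulation of~\cite{HPV} to the machines of Theorems~\ref{th:palk} and~\ref{th:star}. Cut each tape, including the input, into pieces of $t=\lfloor\delta\log n\rfloor$ cells, each stored in a word. The effect of $t$ steps depends only on the state, the head offsets, and three pieces around each head. For a small constant $\delta$ it can be tabulated in $O(\sqrt n)$ time. After that, $O(n/\log n)$ table lookups simulate the whole computation. \qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsubsection{6.1. Real time is impossible}
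We use the counting argument of Hartmanis and Stearns~\cite{HS} on nested palindromes, which also give the hard instances in~\cite{FGKK,BES}.

\begin{proof}[of Theorem~\ref{th:delay}]
Let $t=\lfloor\frac12\log_2n\rfloor$. For each language we give a set $\mathcal U$ of at least $2^t$ strings of length $O(t)$. For every $t$-element subset $U=\{u_1,\ldots,u_t\}$ of $\mathcal U$, we give a string $p_U$ of length $O(t2^t)$ such that, for $u\in\mathcal U$, the string $p_Uu$ is in the language iff $u\in U$.

This suffices. Suppose that the delay is at most $\delta$. After the machine has answered for $p_U$, its answers on all $u\in\mathcal U$ are determined by its state and by $O(\delta t)$ cells around its heads. These data must distinguish $\binom{2^t}{t}=2^{\Omega(t^2)}$ sets $U$. So $\delta=\Omega(t)$.

\smallskip\noindent\emph{Palstars.}
Let $\mathcal U$ consist of the strings $vc$, where $v$ is a binary palindrome of length $2t$ and $c$ is a new letter. Write $u_i=v_ic$ and define
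\[
P_0=\#\#,\qquad P_i=P_{i-1}\,v_i\,ccc\,v_i\,P_{i-1},\qquad p_U=P_t.
\]
The string $P_t$ is a palstar followed by $P_i$. Since
\[
P_iv_ic=P_{i-1}\cdot v_i\cdot cc\cdot(c\,v_iP_{i-1}v_i\,c),
\]
the string $P_tv_ic$ is a palstar. Conversely, a suffix of $P_tvc$ lying in $\PP$ must start at a letter $c$ of $P_t$ and begin with $cv$. Then $v=v_i$ for some $i$.

\smallskip\noindent\emph{The language $\Pal^5$.}
Let $\mathcal U$ consist of the strings $y{\circ}\rev y$, where $\circ$ is a new letter and $y\in\{0,1,2,3\}^t$ has no two equal letters at distance one or two. All subpalindromes of such a string $y$ are single letters. Define
\[
Q_0=\#,\qquad Q_i=Q_{i-1}\,u_iu_i\,Q_{i-1},\qquad p_U=Q_t\,\$\,Q_t.
\]
The palindrome $p_U$ begins with $Q_{i-1}u_iu_i$. So for some nonempty palindrome $M$,
\[
p_Uu_i=Q_{i-1}\cdot(u_iu_i)\cdot M\cdot u_i\cdot(u_iQ_{i-1}u_i)\in\Pal^5.
\]

Now let $u=y{\circ}\rev y\notin U$, and suppose that $p_Uu$ is factored into five palindromes. The factor $M$ containing $\$$ is centered at it. So $p_Uu=AM\rev Au$ for a prefix $A$ of $Q_t$.

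Consider the factor containing the last letter $\circ$. If it contained another $\circ$, then it would contain $y\circ$, and its first $\circ$ would be followed by $\rev y$. This would give $u\in U$. So this factor is centered at the last $\circ$. Let $r$ letters follow it. Each of them is a separate factor, and the remaining $3-r$ factors make up the two strings $A$ and $\rev A\,y[1..r]$.

If $A$ is empty, then $r=3-r$, which is impossible. So $A$ begins with $\#$ and $r\le1$. If $r=1$, then $A$ and $A\,y[1]$ are both palindromes, although $y[1]\ne\#$. If $r=0$, then $A$ is both a palindrome and a product $\alpha\beta$ of two nonempty palindromes. Then $\alpha\beta=\beta\alpha$, so $A$ is a proper power and $Q_t$ begins with a square.

But $Q_t$ is a sequence of blocks $\#u_iu_i$ of equal length, followed by $\#$. In the $h$th block, $i-1$ is the exponent of $2$ in $h$. The root of a square prefix consists of some number $h$ of whole blocks. So the blocks $h$ and $2h$ would be equal, a contradiction.

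\smallskip\noindent\emph{The case $k>5$.}
Put before $p_U$ the first $k-6$ letters of $012012\cdots$, followed by an eighth letter that occurs nowhere else. No palindrome longer than one contains any of these letters. So they add exactly $k-5$ factors. \qed
\end{proof}

\subsubsection{6.2. The general engine is superlinear}
We apply the overlap method of Cook and Aanderaa~\cite{CA}, in the entropy form of~\cite{PD}, to sparse random marks.

\begin{proof}[of Theorem~\ref{th:engine}]
Let $n=2^K$, and for $0<j<n$ let $w[j]$ be the parity of the exponent of $2$ in $j$. This string has no fourth powers. Indeed, keeping only the even positions halves an even period and complements the string, so it suffices to consider an odd period. An odd period forces all letters of the power to be $0$, whereas any four consecutive letters include a $1$.

By Lemma~\ref{lem:basic}(b), the lengths of two palindromes with a common right end then differ by a factor greater than $4/3$. So at most $3K$ palindromes end at any point, and at most five of them have lengths in a range $[S/2,2S]$.

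Make each point a mark independently with probability $\varepsilon=1/(6K)$. Consider the points $a,\ldots,a+2S-1$, where $S\ge\sqrt n$ is a power of two and $2S$ divides $a$. Let $B_1$ and $B_2$ be the halves of this range. Denote by $R$ the input bits outside $B_1$ and by $Z$ the outputs in $B_2$.

The segment $[a,a+2S-1]$ is a palindrome. For a point $i$ in the first half of $B_1$, let $i'$ be its mirror image, so that $[i,i']$ is a palindrome. With probability at least $1/2$ over $R$, no marked palindrome ending at $i'$ starts outside $B_1$. In that case $y_{i'}$ is the disjunction of $x_i$ and at most four other bits. Its mutual information with $x_i$ is then at least
\[
H(x_i)-\Pr[y_{i'}=1]\ge\varepsilon\log_2(1/\varepsilon)-5\varepsilon .
\]
Since the input bits are independent,
\begin{equation}\label{eq:entropy}
H(Z\mid R)\ge\sum_i I(x_i;y_{i'}\mid R)=\Omega\Bigl(\frac{S\log K}{K}\Bigr).
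\end{equation}

We may assume that the machine always stops within $n^2$ steps. Let $\theta$ be the number of cells visited both while it processes $B_1$ and while it processes $B_2$. On each tape these cells form an interval. So $O(\theta+\log n)$ bits describe their positions and contents, the state, and the head positions at the start of $B_2$. Together with $R$, this description determines $Z$, because every other cell visited during $B_2$ was untouched during $B_1$. By \eqref{eq:entropy}, the expectation of $\theta$ is $\Omega(S\log K/K)$.

Charge each such cell to its first visit during $B_2$. The previous visit was during $B_1$, so a visit is charged for at most one pair $B_1,B_2$. There are $\Omega(K)$ values of $S$ and $n/(2S)$ pairs for each of them. Hence the expected number of steps is $\Omega(n\log K)=\Omega(n\log\log n)$. \qed
\end{proof}

\section{Conclusion}

Palstars and the languages $\Pal^k$ are linear-time online on ordinary Turing machines, although palstars and $\Pal^k$ for $k\ge5$ are not real-time. We do not know whether real time is possible for $k=2,3,4$. Nor do we know whether a Turing machine can compute the least number of palindromic factors in linear time. By Theorem~\ref{th:engine}, such an algorithm cannot be built on a linear-time engine for arbitrary marks.

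The conjecture that motivated the study of these languages, that some context-free language has no linear-time recognizer on a unit-cost RAM (see~\cite{Lee,KRS}), is not settled here. Our results show that its classical palindromic candidates are linear even in a much weaker model.

\end{document}
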